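\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}


\begin{document}

\title{Rigidity for $C^1$ actions of Abelian-by-cyclic groups:\\
a proof by the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Bonatti, Monteverde, Navas and Rivas proved that every $C^1$ action of a
hyperbolic Abelian-by-cyclic group on the closed interval, without interior global fixed points,
is topologically conjugate to an affine action. We give a short, self-contained proof. It rests on
a single estimate, obtained from the mean value theorem: along suitable sequences of conjugates,
the displacement of a point has the same exponential rate as the translation number. The same
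estimate also gives their theorem on the multipliers of homotheties.

\section{Introduction}

\subsection{General context}

Solvable groups of diffeomorphisms of the interval are well understood in class $C^2$
\cite{navas-solv}. In class $C^1$, control of distortion is lost and other mechanisms are needed.
One of them was found by Cantwell and Conlon \cite{CC} for the Baumslag-Solitar group $BS(1,2)$:
one exhibits exponentially many disjoint images of an interval and shows that their total length is
too large. This counting argument was taken up by Navas \cite{navas-li} and by Guelman and Liousse
\cite{GL}. A second mechanism goes back to Thurston \cite{thurston} and Bonatti \cite{bonatti}:
for maps that are $C^1$ close to the identity, displacements almost add under composition.
McCarthy \cite{mccarthy} applied it to actions of Abelian-by-cyclic groups near the trivial one;
see also \cite{BKKT}.

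Bonatti, Monteverde, Navas and Rivas \cite{BMNR} combined the two mechanisms to describe all $C^1$
actions of hyperbolic Abelian-by-cyclic groups on the interval. Their results have since served to
show that other groups are not smoothable \cite{BLT}. We know of no other proof of their main
theorem. Brum, Matte Bon, Rivas and Triestino \cite{BMRT} obtain a semiconjugacy to an affine
action for all finitely-generated solvable groups. However, that affine action may be cyclic, and
when it is non-Abelian they invoke \cite[\S 4.2]{BMNR} to get a conjugacy. The recent work of
G\'omez and Rivas \cite{GR} on Baumslag-Solitar groups also follows \cite{BMNR} for this step.

\subsection{Statements of results}

Throughout, $A\in GL_d(\Q)$ is a matrix with no eigenvalue of modulus $1$, and $H\subset\Q^d$ is a
subgroup of $\Q$-rank $d$ such that $A(H)=H$. We let $G:=\Z\ltimes_A H$. We write $H$
multiplicatively and call $a$ the generator of $\Z$, so that $aba^{-1}=A(b)$ for $b\in H$. The
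group $G$ need not be finitely generated. Actions preserve orientation and need not be faithful,
and we use the same letter for an element and for the map it induces. Our goal is the following
result, which is \cite[Theorem 1.3]{BMNR}.

\begin{thm}\label{main}
Let $G$ act on $[0,1]$ by $C^1$ diffeomorphisms, with no global fixed point in $(0,1)$. Then some
homeomorphism $(0,1)\to\R$ conjugates this action to an action by affine maps.
\end{thm}

If $H$ acts trivially, then $a$ has no fixed point in $(0,1)$. It is therefore conjugate to a
translation, and the theorem holds. Otherwise, the theorem is the conjunction of the next three
statements.

\begin{prop}\label{nofix}
Under the hypotheses of Theorem \ref{main}, if $H$ acts nontrivially, then it has no global fixed
point in $(0,1)$.
\end{prop}

\begin{lem}\label{semi}
Let $G$ act on $[0,1]$ by homeomorphisms, so that $H$ has no global fixed point in $(0,1)$. Then
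there are a homomorphism $\tau\colon H\to\R$, a positive number $\lambda\neq1$ and a continuous,
nondecreasing surjection $F\colon(0,1)\to\R$ such that, for all $x\in(0,1)$ and $b\in H$,
\begin{equation}\label{equiv}
F(b(x))=F(x)+\tau(b),\qquad F(a(x))=\lambda F(x).
\end{equation}
\end{lem}

\begin{prop}\label{inj}
If the action in Lemma \ref{semi} is by $C^1$ diffeomorphisms of $[0,1]$, then the map $F$
constructed there is injective.
\end{prop}

A few more lines give \cite[Theorem 1.7]{BMNR} as well.

\begin{thm}\label{mult}
Suppose that the action in Theorem \ref{main} has non-Abelian image, and let $\lambda$ be as in
(\ref{equiv}). Then for all $j\neq0$ and $b\in H$, the element $a^jb$ has derivative $\lambda^j$ at
its fixed point in $(0,1)$.
\end{thm}

\subsection{Some comments on the proof and its sources}

The statements above, and the division into three steps, come from \cite{BMNR}. There, Proposition
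\ref{nofix} is proved by following a vector of $d$ displacements along an orbit of $a$. This takes
a linearization of the group relations with error terms, Thurston's stability argument to identify
the limit direction of the vector, and an invariant cone estimate. Proposition \ref{inj} and
Theorem \ref{mult} are proved by another method, namely by counting intervals after a Muller-Tsuboi
change of coordinates. Lemma \ref{semi} comes from the existence and uniqueness of an invariant
Radon measure, following Plante \cite{plante}.

None of these tools is used below. Propositions \ref{nofix} and \ref{inj} and Theorem \ref{mult}
are three applications of one scalar estimate, Lemma \ref{key}. The point is to do the linear
algebra on translation numbers, where it is exact, and to pass to displacements only through the
order of the interval. One then compares a power of one map with a power of another, and for this
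the mean value theorem is enough.

Some ingredients are borrowed. Conjugates $f^{-k}cf^k$ whose translation numbers vary exponentially
appear in the counting arguments of \cite{navas-li} and \cite{BMNR}, both inspired by \cite{CC}.
Formula (\ref{powers}) is the one-map case of the Thurston-Bonatti principle, and following
displacements along an orbit of $a$ is an idea from \cite{mccarthy,BMNR}. Section \ref{s:cont} is a
variation on classical constructions of Poincar\'e and H\"older; see \cite{navas-book}. What we
believe to be new is Lemma \ref{key}, together with the observation that it suffices for all the
differentiable steps.

\section{On continuous actions}\label{s:cont}

Fix a basis $b_1,\ldots,b_d$ of $\Q^d$ contained in $H$, and let
$B:=\{b_1^{\pm1},\ldots,b_d^{\pm1}\}$. Every element of $H$ has a positive power in the subgroup
generated by $B$. Each homomorphism $H\to\R$ extends uniquely to a $\Q$-linear map $\Q^d\to\R$, so
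$V:=\mathrm{Hom}(H,\R)$ is a real vector space of dimension $d$. We define a norm and an operator
on $V$ by
$$\|\sigma\|:=\max_{c\in B}\sigma(c),\qquad (T\sigma)(b):=\sigma(a^{-1}ba).$$
The operator $T$ is the transpose of $A^{-1}$. Hence it is invertible and has no eigenvalue of
modulus $1$. Replacing $a$ by $a^{-1}$ preserves our hypotheses and replaces $T$ by $T^{-1}$.

\subsection{Translation numbers}\label{s:tau}

Let $G$ act on $[0,1]$ by homeomorphisms. Let $\Fix(H)$ be the set of global fixed points of $H$,
and let $I$ be a connected component of its complement. This is an $H$-invariant open interval.

{\em Some $g\in B$ satisfies $g(x)>x$ for all $x\in I$.} Otherwise, each $b_i$ has a fixed point in
$I$. Suppose that $z\in I$ is fixed by $b_1,\ldots,b_{i-1}$. By commutativity, so are the points
$b_i^n(z)$. They form a monotone sequence that cannot cross a fixed point of $b_i$, so one of its
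limits as $n\to\pm\infty$ lies in $I$. This limit is fixed by $b_1,\ldots,b_i$. By induction, some
point of $I$ is fixed by all of $B$. An increasing map has the same fixed points as its positive
powers, so this point lies in $\Fix(H)$, which is absurd.

Identify $I$ with $\R$ by an increasing homeomorphism under which $g$ becomes $s\mapsto s+1$. In
this coordinate, Poincar\'e's {\em translation number} of $b\in H$ is
$$\tau(b):=\lim_{n\to\pm\infty}\frac{b^n(s)}{n}.$$
The limit exists and does not depend on $s$. Moreover, $\tau\in V$, $\tau(g)=1$, and for
$b,c\in H$,
\begin{equation}\label{order}
\tau(b)<\tau(c)\quad\Longrightarrow\quad b(x)<c(x)\ \text{ for all }x\in I.
\end{equation}
We recall the proof of these classical facts. Each $b\in H$ is increasing and commutes with
$s\mapsto s+1$, so $|b(s)-b(0)-s|\le1$ for all $s$. Thus the choice of $s$ is irrelevant, and
$|bc(0)-b(0)-c(0)|\le1$ for all $b,c\in H$. Applied to two powers of $b$, this shows that
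$b^n(0)+1$ is subadditive and $b^n(0)-1$ is superadditive, so there is a finite limit as
$n\to+\infty$. Applied to $b^n$ and $c^n$, it gives $\tau(bc)=\tau(b)+\tau(c)$. In particular
$\tau(b^{-1})=-\tau(b)$, so the limit as $n\to-\infty$ is the same. Finally, if $b(s)\ge c(s)$,
then $(c^{-1}b)^n(s)\ge s$ for all $n\ge0$, whence $\tau(b)\ge\tau(c)$.

\subsection{Construction of the semiconjugacy}

\begin{proof}[Proof of Lemma \ref{semi}]
Here $I=(0,1)$. Take $g$, $\tau$ and the coordinate $s$ as above, and let
$\lambda:=\tau(aga^{-1})$. For $n\in\Z$ we have $a(n)=(aga^{-1})^n(a(0))$, so $a(n)/n\to\lambda$ as
$n\to\pm\infty$. Since $a$ is increasing, it follows that $\lambda\ge0$ and
$$a(s)=\lambda s+o(|s|)\quad\text{as }|s|\to\infty.$$
For every $b\in H$, as $b^n(0)=O(n)$, we deduce that
$$\tau(aba^{-1})=\lim_{n\to\infty}\frac{a(b^n(0))}{n}=\lambda\,\tau(b).$$
So $\lambda$ is an eigenvalue of $T^{-1}$, and therefore $\lambda\notin\{0,1\}$. In particular,
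$a(s)-s$ changes sign, and $a$ has a fixed point $x_0\in I$. For $x\in I$, let
$$F(x):=\sup\big\{\tau(b)\,:\,b\in H,\ b(x_0)\le x\big\}.$$
By (\ref{order}), if $g^{-n}(x_0)\le x\le g^n(x_0)$, then $|F(x)|\le n$. Thus $F$ is finite and
$F(x_0)=0$. It is clearly nondecreasing. For $c\in H$, the substitution $b\mapsto cb$ in the
supremum gives $F(c(x))=F(x)+\tau(c)$. Since $a(x_0)=x_0$, the substitution $b\mapsto aba^{-1}$
gives $F(a(x))=\lambda F(x)$. Lastly, the image of $F$ contains $F(a^kg^m(x_0))=m\lambda^k$ for all
$k,m\in\Z$, so it is dense in $\R$. A monotone map with dense image has no jumps, so $F$ is
continuous and onto.
\end{proof}

\section{On $C^1$ actions}

From now on, $G$ acts by $C^1$ diffeomorphisms of $[0,1]$, and lengths and derivatives refer to the
usual coordinate. For $p\in\{0,1\}$, the map $b\mapsto\log Db(p)$ is a vector of $V$ fixed by $T$,
so it vanishes:
\begin{equation}\label{parabolic}
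Db(0)=Db(1)=1\quad\text{for all }b\in H.
\end{equation}
Next, let $f\in G$, and let $J$ be an interval such that $f^k(J)\to p$ as $k\to\infty$, meaning
that both endpoints of $f^k(J)$ tend to the point $p\in[0,1]$. Then
\begin{equation}\label{cesaro}
(Df^k)^{1/k}\longrightarrow Df(p)\quad\text{uniformly on }J.
\end{equation}
Indeed, $\frac1k\log Df^k$ is the average of the functions $\log Df\circ f^j$ for $0\le j<k$, and
these converge uniformly on $J$ to $\log Df(p)$ as $j\to\infty$.

\subsection{Displacements grow like translation numbers}

Let $I$ and $\tau$ be as in \S\ref{s:tau}. We write $u_k\sim v_k$ when $u_k/v_k\to1$.

\begin{lem}\label{key}
Let $x\in I$ and $J:=[x,\sup I]$, and let $f\in G$ be such that $f^k(J)\to p\in\{0,1\}$. Let
$(c_k)$ be a sequence in $B$, and set
$$h_k:=f^{-k}c_kf^k\in H,\qquad t_k:=\tau(h_k),\qquad \ell_k:=h_k(x)-x.$$
If $t_k>0$ for all $k$, then $\ell_k>0$ for all $k$, and
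$$\liminf_{k\to\infty}\frac{t_{k+1}}{t_k}\ \le\ \liminf_{k\to\infty}\ell_k^{1/k}
\ \le\ \limsup_{k\to\infty}\ell_k^{1/k}\ \le\ \limsup_{k\to\infty}\frac{t_{k+1}}{t_k}.$$
\end{lem}

\begin{proof}
By (\ref{order}), we have $\ell_k>0$, and so $[x,h_k(x)]\subset J$. Let $\mu:=Df(p)$,
$x_k:=f^k(x)$ and $\delta_k:=c_k(x_k)-x_k$. The map $f^k$ sends $[x,h_k(x)]$ onto
$[x_k,c_k(x_k)]$. Hence $\delta_k>0$, and the mean value theorem and (\ref{cesaro}) give
\begin{equation}\label{transport}
(\delta_k/\ell_k)^{1/k}\longrightarrow\mu.
\end{equation}

Fix integers $m,n\ge1$. The interval $[x_k,c_k^m(x_k)]$ is tiled by the images of
$[x_k,c_k(x_k)]$ under $c_k^j$, for $0\le j<m$. Since $B$ is finite and $x_k\to p$, these intervals
tend to $p$. By (\ref{parabolic}) and the mean value theorem, each of them has length
$\sim\delta_k$. Therefore,
\begin{equation}\label{powers}
c_k^m(x_k)-x_k\sim m\,\delta_k,
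\end{equation}
and likewise with $n$ in place of $m$. Applying the mean value theorem to $f$, we obtain
$$R_k:=\frac{f^{k+1}(h_{k+1}^n(x))-f^{k+1}(x)}{f^{k+1}(h_k^m(x))-f^{k+1}(x)}
=\frac{c_{k+1}^n(x_{k+1})-x_{k+1}}{f(c_k^m(x_k))-f(x_k)}
\ \sim\ \frac{n\,\delta_{k+1}}{\mu\, m\,\delta_k}.$$

Suppose that $m/n<\liminf t_{k+1}/t_k$. For large $k$ we have $\tau(h_{k+1}^n)>\tau(h_k^m)$, so
$R_k>1$ by (\ref{order}). Thus $\liminf\delta_{k+1}/\delta_k\ge\mu m/n$, which implies
$\liminf\delta_k^{1/k}\ge\mu m/n$. By (\ref{transport}), $\liminf\ell_k^{1/k}\ge m/n$.

If instead $m/n>\limsup t_{k+1}/t_k$, then $R_k<1$ for large $k$. Thus
$\limsup\delta_{k+1}/\delta_k\le\mu m/n$, and in the same way $\limsup\ell_k^{1/k}\le m/n$. As $m$
and $n$ are arbitrary, the lemma follows.
\end{proof}

\subsection{The Abelian subgroup has no interior fixed point}

\begin{proof}[Proof of Proposition \ref{nofix}]
Take $I$ and $\tau$ as in \S\ref{s:tau}, and suppose that $I\neq(0,1)$. Since $H$ is normal, $a$
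permutes the components of $[0,1]\setminus\Fix(H)$. We have $a(I)\ne I$, for otherwise $G$ would
fix both endpoints of $I$, one of which lies in $(0,1)$. So the $a^k(I)$ form a monotone sequence
of disjoint intervals with endpoints in $\Fix(H)$. As $k\to+\infty$, they converge to a point fixed
by both $a$ and $H$, that is, to $0$ or $1$. The same is true as $k\to-\infty$.

Write $\tau=\tau_s+\tau_u$ according to the splitting of $V$ into the stable and unstable subspaces
of $T$. Since $\tau\neq0$, after replacing $a$ by $a^{-1}$ if needed, we have $\tau_u\neq0$. Choose
$N\ge1$ such that $\|T^N\sigma\|\ge2\|\sigma\|$ for all $\sigma$ in the unstable subspace. Let
$f:=a^N$, and let $c_k\in B$ maximize $T^{Nk}\tau$ on $B$. Then
$$t_k=\tau(f^{-k}c_kf^k)=\|T^{Nk}\tau\|=\|T^{Nk}\tau_u\|+o(1).$$
Hence $t_k>0$ and $\liminf t_{k+1}/t_k\ge2$. Lemma \ref{key}, applied to any $x\in I$, gives
$\ell_k\to\infty$. This is absurd, since $\ell_k\le1$.
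\end{proof}

\subsection{Injectivity of the semiconjugacy}

\begin{proof}[Proof of Proposition \ref{inj}]
Now $I=(0,1)$, and $g\in B$ satisfies $\tau(g)=1$. Replacing $a$ by $a^{-1}$ if needed, we assume
that $\lambda>1$. Given $x<y$ in $(0,1)$, we must show that $F(x)<F(y)$. After applying a power of
$g$ to both points, we may assume that $F(x)>0$. Then $F(a^k(x))=\lambda^kF(x)\to\infty$, so
$a^k([x,1])\to1$.

Apply Lemma \ref{key} with $f:=a$ and $c_k:=g$. Here $t_k=\lambda^{-k}$, so
$\ell_k^{1/k}\to1/\lambda<1$, and $\ell_k\to0$. For large $k$ we thus have $h_k(x)<y$, and
\[F(y)\ge F(h_k(x))=F(x)+\lambda^{-k}>F(x).\qedhere\]
\end{proof}

So $F$ is a homeomorphism, and by (\ref{equiv}) it conjugates the action to an affine one. This
completes the proof of Theorem \ref{main}.

\subsection{Computation of the multipliers}

\begin{proof}[Proof of Theorem \ref{mult}]
As the image is non-Abelian, $H$ acts nontrivially, so $g$, $\tau$ and the conjugacy $F$ are
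available. By (\ref{equiv}), $F$ conjugates $f:=a^jb$ to an affine map of ratio
$\rho:=\lambda^j\neq1$. Passing to $f^{-1}$ if needed, we assume that $\rho>1$. Let $z$ be the
fixed point of $f$ in $(0,1)$, and let $x:=g(z)>z$. The affine model shows that
$$f^k([x,1])\to1,\qquad f^{-k}([z,x])\to z,\qquad \tau(f^{-k}gf^k)=\rho^{-k}.$$
Lemma \ref{key}, with $c_k:=g$, then gives $\ell_k^{1/k}\to1/\rho$.

On the other hand, $h_k$ commutes with $g$, so $h_k(x)=g(h_k(z))=gf^{-k}(x)$, while $x=gf^{-k}(z)$.
Hence $\ell_k$ is the length of $gf^{-k}([z,x])$. Since $Dg$ is bounded away from $0$ and $\infty$,
applying (\ref{cesaro}) to $f^{-1}$ gives $\ell_k^{1/k}\to1/Df(z)$. Therefore $Df(z)=\rho$.
\end{proof}

\end{document}
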